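# Symmetry spectroscopy of one-dimensional Bose-Fermi mixtures: range of validity and exact ambiguities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan's contact has been proposed, on the basis of few-particle calculations, as an unambiguous probe of the exchange symmetry of one-dimensional quantum mixtures. We examine this proposal for any particle number $N$. At any given repulsion, finite or infinite, we prove that the contact separates the lowest states of all Young diagrams in a generic mirror-symmetric trap. We also determine exactly which pairs of diagrams are separated in every trap. The unrestricted proposal is false. At infinite repulsion and for every even $N\ge6$, every mirror-symmetric trap, including the harmonic one, has eigenstates of different symmetry with exactly the same contact. The number of symmetries sharing one value grows exponentially with $\sqrt N$. In the harmonic trap, even the lowest states become ambiguous at some finite coupling for every $N\ge6$.

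## 1. Introduction

Cold atoms in tight waveguides realize one-dimensional (1D) mixtures with several components and strong repulsion [1,2]. When masses and couplings do not depend on the component, the spatial wave function has a conserved exchange symmetry. Its label, a Young diagram, encodes the magnetic state of the gas, and one would like to read it from a routine observable.

Near infinite repulsion the mixture reduces to a spin chain [3,4]. The Lieb-Mattis theorem orders the lowest energies of two diagrams when one can be poured into the other [5,6]. Building on work on fermions [7], Decamp et al. [8] computed the lowest state of each diagram for harmonically trapped Bose-Fermi mixtures of four and six atoms. They found that the ground state has the most symmetric allowed diagram and that different diagrams have different Tan contacts. They concluded that the contact identifies the symmetry of any mixture, a view retained in a later review [9].

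For diagrams that the pouring principle cannot compare, the evidence has, to our knowledge, remained limited to a few particles. Pan et al. [10] asked whether such diagrams also have a definite order. For six atoms they found the same order in a box and in a harmonic trap.

In this work we treat arbitrary $N$ and obtain three sets of results.

* Mirror symmetry of the trap forces an exact degeneracy between different diagrams at infinite repulsion. It already occurs in both ternary mixtures of [8].
* The lowest states of all diagrams nevertheless have distinct contacts in a generic mirror-symmetric trap. This proves the proposal of [8] for these states at every $N$ and every repulsion.
* At infinite repulsion, two lowest states are separated in every trap if and only if their diagrams are comparable, which answers the question of [10] in the negative. At finite repulsion this happens only if one diagram is fully antisymmetric.

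Section 2 presents the model and shows which spin chains a trap can produce. Section 3 recalls the ordering of the symmetries and constructs the degenerate states. Section 4 treats the contacts of the lowest states, and Section 5 concludes.

## 2. Model and general solution

With $\hbar$ and the atomic mass set to one, the Hamiltonian is
$$
H=\sum_{i=1}^N\Big[-\tfrac12\partial_i^2+V(x_i)\Big]+g\sum_{i<j}\delta(x_i-x_j). \tag{1}
$$
A *trap* is a potential $V=\frac12\omega^2x^2+W(x)$ with $\omega>0$ and $W$ bounded and continuous. It is *symmetric* if $W$ is even. Two traps are close if their frequencies are close and their functions $W$ are uniformly close. The one-body levels are $\epsilon_1<\epsilon_2<\cdots$, with real normalized orbitals $\phi_i$.

A diagram $\lambda=[\lambda_1,\lambda_2,\dots]$ is specified by its row lengths, and $S^\lambda$ is the corresponding irreducible representation of $S_N$. The choice of mixture only selects which diagrams occur. We use the notation of [8], in which $2^B+2^F$ means two identical bosons and two identical fermions.

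We write $\lambda\trianglerighteq\mu$ if $\lambda_1+\dots+\lambda_j\ge\mu_1+\dots+\mu_j$ for all $j$. This is the pouring order, and $\lambda\triangleright\mu$ excludes equality of the diagrams. We use Young's rule [11] in two forms:

* $S^\lambda$ contains a nonzero vector symmetric within groups of sizes $\mu_1,\mu_2,\dots$ if and only if $\lambda\trianglerighteq\mu$.
* It contains one antisymmetric within groups whose sizes are the columns of $\mu$ if and only if $\mu\trianglerighteq\lambda$.

For $\lambda=\mu$ these vectors are unique up to a factor.

Let $E_\lambda(g)$ be the lowest energy with symmetry $\lambda$. By Tan's relation [8,12], the total contact of this state is, up to a fixed factor,
$$
C_\lambda(g)=g^2E_\lambda'(g). \tag{2}
$$
The rescaling $V(x)\to t^2V(tx)$, $g\to tg$ multiplies all contacts by $t^3$.

### 2.1. Exact solution at infinite repulsion

Let $\Psi_A=\det[\phi_i(x_j)]/\sqrt{N!}$ and $E_A=\epsilon_1+\dots+\epsilon_N$. At $g=\infty$ the lowest manifold consists of the functions proportional to $|\Psi_A|$ in each coordinate sector. It splits as $E=E_A-K/g+o(1/g)$, where $K$ is an eigenvalue of [3,4]
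$$
\hat K=\sum_{k=1}^{N-1}\alpha_k(1+s_k),\qquad
\alpha_k=N!\int_{x_1<\dots<x_k=x_{k+1}<\dots<x_N}|\partial_k\Psi_A|^2>0. \tag{3}
$$
Here $s_k$ exchanges the particles at positions $k$ and $k+1$, and the integral runs over the $N-1$ free coordinates.

The levels with symmetry $\lambda$ are obtained by letting the $s_k$ act on $S^\lambda$, and $K$ is their contact. We call the largest such eigenvalue $K_\lambda$. It belongs to the lowest state. In a symmetric trap the weights are *palindromic*, meaning that $\alpha_k=\alpha_{N-k}$.

### 2.2. Range of the exchange coefficients

Trap shaping is a known way of tuning the $\alpha_k$ [13]. We need the following precise version.

**Lemma.** (i) Up to normalization, any positive weights $\alpha_k$ can be approximated arbitrarily well by a trap. The trap can be taken symmetric if the weights are palindromic.

(ii) For any probability vector $(p_1,\dots,p_N)$, the matrix $(p_ip_j)$ can be approximated, up to normalization, by $U_{ij}=\int\phi_i^2\phi_j^2\,dx$.

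*Proof.* Divide a hard-wall box into $N$ cells $I_k=[y_{k-1},y_k]$ of lengths $\ell_k$. Put the constant potential $-\pi^2/2\ell_k^2+\tau d_k$ on $I_k$, and a barrier $(\beta_k/\tau)\,\delta(x-y_k)$ with $\beta_k>0$ at each internal boundary. Let $w_k$ be the normalized positive sine mode of $I_k$, whose slopes at the two ends are $\pm\sigma_k$.

As $\tau\to0$ the cells decouple, and exactly $N$ levels $\epsilon$ tend to zero. Along a subsequence, each of the corresponding orbitals tends to a combination $\sum_kc_kw_k$. The convergence holds with derivatives on each cell, where the orbital is a trigonometric function. The jump condition at $y_k$ and Green's identity on $I_k$ give
$$
\frac{\phi(y_k)}\tau\to\frac{\sigma_kc_k+\sigma_{k+1}c_{k+1}}{2\beta_k},\qquad
(\epsilon-\tau d_k)\int_{I_k}\phi w_k=-\frac{\sigma_k}{2}\big[\phi(y_{k-1})+\phi(y_k)\big].
$$
Hence $\epsilon/\tau$ tends to an eigenvalue, with eigenvector $c$, of the tridiagonal matrix
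$$
J=\operatorname{diag}(d_k)-\sum_{k=1}^{N-1}\frac{z_kz_k^{T}}{4\beta_k},\qquad z_k=\sigma_ke_k+\sigma_{k+1}e_{k+1}.
$$
The $N$ limiting vectors are orthonormal, so they exhaust the eigenpairs $(\eta_i,v_i)$ of $J$, whose spectrum is simple. With a suitable choice of signs,
$$
\epsilon_i/\tau\to\eta_i,\qquad \phi_i\to\sum_kv_i(k)w_k\quad\text{uniformly}. \tag{4}
$$
For any cell lengths, $d_k$ and $\beta_k$ can be chosen to give any symmetric tridiagonal $J$ with negative off-diagonal entries.

For (i), take equal cells. The Wronskian of two orbitals is
$$
\phi_i\phi_j'-\phi_i'\phi_j=2(\epsilon_i-\epsilon_j)\int_{y_0}^x\phi_i\phi_j .
$$
Pass to the orthonormal basis $\chi_a=\sum_iv_i(a)\phi_i\to w_a$, which leaves $|\Psi_A|$ unchanged, and put $F_a(x)=\int_{y_0}^xw_a^2$. Equation (4) gives
$$
(\chi_a\chi_b'-\chi_a'\chi_b)/\tau\to2J_{ab}(F_b-F_a).
$$
Expand $\partial_k\Psi_A$ at $x_k=x_{k+1}=x$ in the two columns $k,k+1$. Each term is such a Wronskian times a complementary minor. In the limit only $b=a+1$ survives, with $x\in I_a\cup I_{a+1}$. The minor places one particle in each remaining cell, so the ordering in (3) forces $a=k$. Therefore
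$$
\alpha_k/\tau^2\to4J_{k,k+1}^2\int(F_k-F_{k+1})^2dx .
$$
The integral is positive and independent of $k$, so any ratios can be reached. For palindromic weights, take $d_k=0$ and palindromic $\beta_k$, and centre the box at the origin.

For (ii), Eq. (4) gives $U_{ij}\to\sum_k(3/2\ell_k)\,v_i(k)^2v_j(k)^2$. The inverse spectral theorem for Jacobi matrices [14] provides a $J$ with $v_i(1)^2=p_i$ whenever all $p_i>0$. Letting $\ell_1\to0$ at fixed $J$ gives the claim, and the remaining $p$ follow by continuity.

Finally, at fixed $\tau$, replace the walls by the potential $M+x^2/2$ with $M$ large, and smooth the steps and barriers. This gives traps in our class and preserves evenness. As $M\to\infty$ the quadratic forms increase to the hard-wall form, and the smoothing is an arbitrarily small form perturbation. The levels and orbitals thus converge. Convergence of the energies makes the convergence of the orbitals strong in $H^1(\mathbb R)$, where $\alpha_k$ and $U_{ij}$ are continuous. ∎

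## 3. Symmetry of the mixture

### 3.1. General method

We first recall the positivity argument of [5,6], because we need its strict form. Fix $\lambda$ and let $\nu_1,\nu_2,\dots$ be its column lengths.

At finite $g$, consider the wave functions antisymmetric within groups of sizes $\nu_a$. By Young's rule they carry exactly the symmetries $\mu\trianglelefteq\lambda$. On the convex domain where each group is ordered, they solve a Dirichlet problem whose ground state is unique and positive. Being unique, this state has a definite symmetry.

At $g=0$ it is the product of Slater determinants filling the lowest $\nu_a$ orbitals, which has symmetry $\lambda$. Two positive functions overlap, so the symmetry is $\lambda$ for every $g$. Thus $E_\lambda$ is a simple eigenvalue of this problem, and $E_\lambda<E_\mu$ whenever $\lambda\triangleright\mu$. We also obtain
$$
E_\lambda(0)=\sum_i\lambda_i\epsilon_i,\qquad E_\lambda(\infty)=E_A, \tag{5}
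$$
$$
E_\lambda'(0)=\sum_i\binom{\lambda_i}2U_{ii}+\sum_{i<j}(\lambda_i-1)\lambda_jU_{ij}. \tag{6}
$$
Equation (6) is the sum of the Hartree terms between different groups. Of the pairs of atoms in different groups, $\binom{\lambda_i}{2}$ share orbital $i$ and $(\lambda_i-1)\lambda_j$ occupy orbitals $i<j$.

At $g=\infty$, the same antisymmetric representation has a basis of words containing $\nu_a$ letters $a$. Multiply each word by the sign of its number of inversions. Then $s_k$ exchanges unequal adjacent letters and acts as $-1$ on equal ones. The matrix of $\hat K$ is nonnegative and irreducible, so its top eigenvalue is simple, with a positive eigenvector.

Now sum all words whose consecutive blocks of lengths $\lambda_i$ are permutations of $1,\dots,\lambda_i$. This sum is symmetric within each block. By the two forms of Young's rule it lies in $S^\lambda$, and it overlaps the positive eigenvector. Hence $K_\lambda$ is simple in $S^\lambda$, and
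$$
K_\lambda>K_\mu\quad\text{whenever }\lambda\triangleright\mu . \tag{7}
$$
By continuity, the weak inequality holds when some weights vanish.

All the eigenvalues just discussed, as well as the $\epsilon_i$, are simple. By analytic perturbation theory for quadratic forms [15], $\alpha_k$, $K_\lambda$ and $C_\lambda(g)$ are therefore continuous in the trap and analytic along any straight segment of traps. The function $E_\lambda(g)$ is also analytic for real $g$.

If a function with these properties is nonzero for one trap, it is nonzero on an open dense set. It then has finitely many zeros on any segment starting in that set. We call a property *generic* if it follows from the nonvanishing of finitely many such functions, none identically zero. The same definition applies within the symmetric traps.

### 3.2. Results and discussion

We use the Frobenius notation $(a_1,\dots,a_r\,|\,b_1,\dots,b_r)$ for the diagram whose $i$-th diagonal box has $a_i$ boxes to its right and $b_i$ below it.

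**Result 1.** *Let $N=2n$ and let the trap be symmetric. For every partition $n=a_1+\dots+a_r$ with $a_1>\dots>a_r\ge1$, there is an eigenstate of $\hat K$ with symmetry*
$$
\lambda=(a_1,\dots,a_r\,|\,a_1-1,\dots,a_r-1), \tag{8}
$$
*and one with the transposed symmetry. Their contacts are, respectively,*
$$
K_\pm=\sum_{k=1}^{N-1}\alpha_k\pm\alpha_n, \tag{9}
$$
*whatever the partition.*

*Proof.* Group the positions into mirror pairs $\{k,N+1-k\}$, and let $G=S_2\wr S_n$ be the group preserving this pairing. It contains $s_n$, which flips the central pair. It also contains $r_k=s_ks_{N-k}$ for $k<n$, which exchanges two neighbouring pairs.

Let $\chi_+$ be the sign of the permutation induced on the pairs, and let $\chi_-=\chi_+\,\mathrm{sgn}$. A vector $v$ transforming under $G$ by $\chi_\pm$ satisfies $r_kv=-v$ and $s_nv=\pm v$. The first relation is equivalent to
$$
(s_k+s_{N-k})\,v=0\qquad(k<n). \tag{10}
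$$
With palindromic weights all noncentral exchanges in (3) cancel, and $\hat Kv=K_\pm v$.

By Frobenius reciprocity, $S^\lambda$ contains such a vector exactly when it occurs in the representation induced from $\chi_\pm$. For $\chi_+$, the characteristic of that representation is the plethysm $e_n[h_2]$. Littlewood's identity [16] states that $e_n[h_2]$ is the sum of the Schur functions of the diagrams (8), each taken once. Multiplying by $\mathrm{sgn}$ transposes the diagrams and gives the statement for $\chi_-$. ∎

| $N$ | Symmetries sharing the contact $K_+$ |
|---|---|
| 6 | $[4,1,1]$, $[3,3]$ |
| 8 | $[5,1^3]$, $[4,3,1]$ |
| 10 | $[6,1^4]$, $[5,3,1,1]$, $[4,4,2]$ |
| 12 | $[7,1^5]$, $[6,3,1^3]$, $[5,4,2,1]$, $[4,4,4]$ |

*Table 1. The diagrams (8) for small $N$. Their transposes share the contact $K_-$.*

The number of diagrams (8) is the number of partitions of $n$ into distinct parts, which grows as $\exp[(1+o(1))\pi\sqrt{N/6}\,]$. All of them occur in the mixture of $n$ bosonic components with two atoms each, since $v$ is symmetric within $n$ pairs.

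Three components already suffice for an ambiguity. By Pieri's rule, the mixture $(n-1)^B+2^B+(n-1)^F$ admits both $[n+1,1^{n-1}]$ and $[n,3,1^{n-3}]$ for every $n\ge3$. For $n=3$ this is the mixture $2^B+2^B+2^F$ of [8]. The other ternary mixture studied there, $2^B+2^F+2^F$, admits the transposed pair $[3,1,1,1]$ and $[2,2,2]$. Result 1 does not assert that these states are the lowest of their diagrams, so it is consistent with the values tabulated in [8].

Resolving the contact along the chain does not help. The reflection $k\to N+1-k$ belongs to $G$, so $\langle s_k\rangle=\langle s_{N-k}\rangle$, and by (10) both vanish for $k<n$. The degenerate states therefore have the same contact bond by bond.

Resolving it by component need not help either. In $2^B+2^B+2^B$, each of $[4,1,1]$ and $[3,3]$ occurs once. Permuting the components then changes the state at most by a sign, so each component carries one third of the total contact.

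The cancellation (10) is the mechanism of rainbow scars [17], and related symmetrized pair states appear in [18]. For equal weights, integer eigenvalues of $\sum_ks_k$, including $-1$, were found by Edelman and White [19]. The new point here is the degeneracy between the symmetry sectors (8), present in every symmetric trap with no tuning.

## 4. Tan's contact

### 4.1. Exact results at infinite interactions

**Result 2.** *For every $N$, at $g=\infty$:*

*(a) In a generic symmetric trap, the contacts $K_\lambda$ of all diagrams are distinct.*

*(b) Two different diagrams satisfy $K_\lambda\ne K_\mu$ in every trap if and only if they are comparable in the pouring order. For any incomparable pair, both strict orderings and exact equality occur in symmetric traps.*

*(c) In a generic trap, with no mirror symmetry imposed, all eigenvalues of $\hat K$ on $\bigoplus_\lambda S^\lambda$ are distinct.*

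*Proof of (a).* By the Lemma and Section 3.1, it suffices to show that $K_\lambda\equiv K_\mu$ on palindromic weights implies $\lambda=\mu$. We use induction on $N$ in steps of two. For $N\le3$ all diagrams are comparable, and (7) applies.

For larger $N$, let $\alpha_1=\alpha_{N-1}\to0$. Then $\hat K$ becomes the operator of the inner chain of $N-2$ sites. By the branching rule, $S^\lambda$ splits into the diagrams obtained by removing two boxes. One of these, $\hat\lambda$, has partial row sums $\min(\lambda_1+\dots+\lambda_j,\,N-2)$ and dominates all the others. By (7), $K_\lambda\to K_{\hat\lambda}$. The induction hypothesis now gives $\hat\lambda=\hat\mu$.

The partial sums of $\lambda$ and $\mu$ thus agree as long as they are below $N-2$. From the first index at which they reach $N-2$, the next three partial sums must be one of
$$
(N,N,N),\quad(N-1,N,N),\quad(N-2,N,N),\quad(N-2,N-1,N).
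$$
These four triples are ordered componentwise, so $\lambda$ and $\mu$ are comparable. Equation (7) then forces $\lambda=\mu$. ∎

*Proof of (b).* Comparable pairs are covered by (7). Suppose that $\lambda\not\trianglerighteq\mu$. We construct nonnegative palindromic weights with $K_\mu>K_\lambda$. Testing dominance on disconnected graphs is familiar from the interchange process [20], but mirror symmetry requires an extra step.

Choose $j$ such that $t=\lambda_1+\dots+\lambda_j+1\le\mu_1+\dots+\mu_j$. Then $\lambda$ has more than $j$ rows, so $t>j$. Let $\theta$ consist of $j$ parts with sum $t$, each equal to $q$ or $q+1$ for some $q\geq1$, followed by $N-t$ parts equal to $1$. By construction $\mu\trianglerighteq\theta$ and $\lambda\not\trianglerighteq\theta$.

Cut the chain into blocks with these sizes, placing pairs of equal blocks at mirror positions. At most one block of each size is left for the centre.

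If at most one block is left, put weight $1$ inside the blocks and $0$ between them. By Young's rule, $\hat K$ attains its upper bound $2\sum_k\alpha_k$ in $S^\mu$ but not in $S^\lambda$, as required.

Otherwise, rearrange the leftover blocks as follows:
$$
(a,1)\to(1,a-1,1),\qquad(q+1,q)\to(q,1,q),\qquad(q+1,q,1)\to(1,q,q,1).
$$
Here $a\geq2$ is $q$ or $q+1$. The new arrangement is symmetric. It has two mirror bonds $e,\bar e$, each joining a single site to a block of size $m$, with $m=a-1$ or $q$. Adding either bond restores the block sizes $\theta$. Put weight $1$ inside the new blocks, $\varepsilon$ on $e$ and $\bar e$, and $0$ elsewhere.

Let $\Pi$ project on the vectors symmetric within the new blocks. It is nonzero in $S^\mu$. If it vanishes in $S^\lambda$, we are done at $\varepsilon=0$. If not, both sectors have the same top eigenvalue at $\varepsilon=0$, and we compare the first-order shifts.

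We have $\Pi s_e\Pi=\Pi X\Pi/m$, where $X$ is the sum of the $m$ transpositions of the single site with the block. On the range of $\Pi$, $X^2=m+(m-1)X$. Thus $X=m$ on the vectors symmetric in all $m+1$ sites, and $X=-1$ on their orthogonal complement. The same holds for $\bar e$.

In $S^\lambda$ the first alternative is excluded by Young's rule, so $\Pi(s_e+s_{\bar e})\Pi=-2\Pi/m$. In $S^\mu$ it occurs, so this operator has an eigenvalue at least $1-1/m$. Hence $K_\mu>K_\lambda$ for small $\varepsilon>0$.

The strict inequality survives when the zero weights are made slightly positive, and the Lemma realizes it in a symmetric trap. For an incomparable pair we obtain both orderings. Equality then occurs on the segment joining the two traps. ∎

*Proof of (c).* This is a routine discriminant argument (compare [21]), included to show that mirror symmetry is the cause of Result 1. The discriminant is a homogeneous polynomial in the weights. By the Lemma, we need only one choice of weights with simple spectrum.

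We show by induction that there are such weights for which, in addition, every eigenvector is arbitrarily close to a vector of Young's orthogonal basis [11]. The case $N=1$ is trivial. At $\alpha_{N-1}=0$, each eigenvector of the shorter chain appears once in every diagram obtained by adding a box.

Its first-order shift in $\alpha_{N-1}$ is close to $1+1/(c'-c)$, where $c$ and $c'$ are the contents (column minus row) of boxes $N-1$ and $N$. Different addable boxes have different contents. A sufficiently small $\alpha_{N-1}>0$ therefore separates all the copies while barely changing the eigenvectors. ∎

### 4.2. Exact results at arbitrary interactions

Integrating (2) and using (5) gives the sum rule
$$
\int_0^\infty\frac{C_\lambda(g)-C_\mu(g)}{g^2}\,dg=\sum_i(\mu_i-\lambda_i)\,\epsilon_i . \tag{11}
$$
If the right-hand side is nonzero, analyticity implies that the two contacts coincide only at isolated couplings. If it is zero, they must coincide at some finite $g>0$.

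**Result 3.** *For every $N$:*

*(a) For each fixed $0<g<\infty$, the contacts $C_\lambda(g)$ of all diagrams are distinct in a generic symmetric trap, and also in a generic trap.*

*(b) For each fixed $0<g<\infty$, two different diagrams have distinct contacts $C_\lambda(g)$ and $C_\mu(g)$ in every trap if and only if one of them is $[1^N]$.*

*(c) In the harmonic trap, any two diagrams with $\sum_ii\lambda_i=\sum_ii\mu_i$ have equal contacts at some finite $g>0$. For all other pairs, equality occurs at most at isolated couplings.*

*Proof.* For (a), fix $\lambda\ne\mu$. Start from a harmonic trap and consider the even bounded function $W=\sum_i(\mu_i-\lambda_i)\phi_i^2$. It is nonzero because the squared Hermite polynomials have different degrees.

Under the perturbation $tW$, the right-hand side of (11) has derivative $\int W^2>0$ at $t=0$. It is therefore nonzero for small $t\neq0$, and $C_\lambda(g_1)\ne C_\mu(g_1)$ for some $g_1>0$. Rescaling the trap turns $g_1$ into the prescribed $g$. Section 3.1 then gives genericity in both classes of traps.

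For (b), the contact of $[1^N]$ vanishes identically. For any other diagram, $E_\lambda$ is concave, nondecreasing and analytic, and $E_\lambda'(0)>0$ by (6). If $E_\lambda'$ vanished at some $g>0$, it would vanish for all larger $g$ and hence identically. So $C_\lambda(g)>0$.

Now suppose that neither diagram is $[1^N]$. Let $Q_\lambda(p)$ be the expression (6) with $U_{ij}=p_ip_j$, and choose $j$ with $\mu_j>\lambda_j$.

* If $\mu_j\ge2$, take $p_j=1$. Then $Q_\mu=\binom{\mu_j}2>\binom{\lambda_j}2=Q_\lambda$.
* If $\mu_j=1$, then $\lambda_j=0$ and $j\ge2$. Take $p_1=\varepsilon$ and $p_j=1-\varepsilon$. Then $Q_\mu\ge(\mu_1-1)\varepsilon(1-\varepsilon)$, while $Q_\lambda=\binom{\lambda_1}2\varepsilon^2$. Since $\mu_1\ge2$, we have $Q_\mu>Q_\lambda$ for small $\varepsilon$.

Part (ii) of the Lemma now gives a trap with $E_\mu'(0)>E_\lambda'(0)$. In that trap $C_\mu>C_\lambda$ at a small positive coupling, which rescaling turns into the prescribed $g$. Exchanging the diagrams gives a trap with the opposite inequality. Equality occurs on the segment between the two traps.

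Part (c) follows from (11) with $\epsilon_i=\omega(i-\frac12)$. ∎

For every $N\ge6$, part (c) applies to $[N-2,1,1]$ and $[N-3,3]$. Both occur in the mixture $(N-4)^B+2^B+2^F$. In particular, the lowest $[4,1,1]$ and $[3,3]$ states, whose contacts differ at infinite repulsion in [8], have equal contacts at some finite coupling.

Such ambiguities are the rule at large $N$. The sum $\sum_ii\lambda_i$ takes at most $N(N-1)/2+1$ values. All but at most that many diagrams therefore have a partner from which the contact cannot distinguish them at some coupling.

## 5. Conclusions

We have determined a range of validity of contact spectroscopy for mixtures of any size. For the lowest state of each symmetry, the method works at any given repulsion in a generic symmetric trap. Such traps lie arbitrarily close to the harmonic one. The only order of the contacts that is independent of the trap is the pouring order at infinite repulsion. At finite repulsion, only the vanishing contact of $[1^N]$ remains.

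For general eigenstates, mirror symmetry is itself an obstruction. At infinite repulsion and even $N\ge6$, it forces the diagrams (8) to share one value of the contact. A generic asymmetric deformation removes every such coincidence.

Two questions remain open. We have not shown that the degeneracies (9) are the only ones forced by mirror symmetry. Nor have we decided whether the $K_\lambda$ are distinct for all $N$ in the exactly harmonic trap at $g=\infty$.
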